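# Sharp bounds on NRQCD decay rates of quarkonia from spectroscopic parameters

Claude

*Autonomous unpublished manuscript*

**Abstract:** Potential models that fit the same quarkonium masses give annihilation rates that differ by large factors. We find the optimal bounds on this spread for a class of potentials that contains every positive combination of powers between Coulomb and linear. At fixed quark mass and fixed 1S, 1P and 2S masses, a pure power law gives the smallest wave function at the origin, and the Coulomb plus linear (Cornell) potential gives the largest. The same two families are extremal if the 1P mass is replaced by the ratio of the 2S and 1S squared wave functions at the origin. We also obtain sharp bounds from any single excitation energy, for all concave potentials with non-negative Laplacian. The results bound the leptonic and two-photon rates of NRQCD at relative order $v^2$.

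## 1 Introduction

The low-lying masses and leptonic widths of charmonium and bottomonium have been measured precisely at $e^+e^-$ colliders. In NRQCD each annihilation rate is a short-distance coefficient times a matrix element [1]. The leptonic coefficient is known to three loops [2]. The leading matrix element is proportional to $|R(0)|^2$, which is often taken from a potential model.

Rai, Pandya and Vinodkumar [3] computed the rates with a list of such models. Their values of $|R(0)|^2$ for bottomonium range from 3.9 to 14 GeV$^3$, and they suggested that spectroscopic parameters may not suffice to fix the decays. Similar spreads appear in [4, 5]. Other determinations improve the treatment of relativistic and short-distance effects, but they also start from chosen potentials [6–9].

Less is known for whole classes of potentials. Martin proved that $|R_{2S}(0)|\le|R_{1S}(0)|$ for concave potentials [10]. Bertlmann and Martin bounded the kinetic energy by the 1P–1S splitting [11], and related inequalities for moments and for $R(0)$ are collected in [12]. Wang et al. recently bounded the density at the origin by comparing potentials whose difference is monotone [13]. To our knowledge, none of these works gives the extreme values of $|R(0)|^2$ compatible with several prescribed levels.

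We solve that problem for the three lowest levels. Section 2 develops a method of comparing two potentials. Section 3 proves the bounds, of which Theorem 2 is the main one, and applies them to the decay rates.

## 2 Potential model approach to the wave function at the origin

### 2.1 Classes of potentials

Take $H=-\nabla^2/m+V(r)$, where $m$ is the quark mass, $V\in C^2(0,\infty)$ and $V'>0$. Write
$$\Delta_{n\ell}=E_{n\ell}-E_{1S},\qquad \Delta_S=E_{2S}-E_{1S},\qquad \Delta_P=E_{1P}-E_{1S},$$
$$c=|R_{1S}(0)|^2,\qquad q=|R_{2S}(0)|^2/c .$$
The level $(n,\ell)$ has $n-1$ radial nodes. The local exponent of the potential is $\nu(r)=1+rV''/V'$.

* The class $\mathcal C$ consists of the potentials with $-1\le\nu(r)\le1$. These are the concave potentials with non-negative Laplacian. Concavity is a theorem for the static potential of lattice gauge theory [14], and the Laplacian condition expresses asymptotic freedom [12].
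* The class $\mathcal P$ consists of those $V\in\mathcal C$ for which $\nu(r)$ is nondecreasing and $(rV)''$ is nonincreasing. The first condition is the "power increasing" property of [5].

Every potential with $V'=\sum_i a_ir^{\nu_i-1}$, $a_i>0$, $|\nu_i|\le1$, belongs to $\mathcal P$. Indeed, $d\nu/d\ln r$ is the variance of the $\nu_i$ with weights $a_ir^{\nu_i}$, and $(rV)''=\sum_i a_i(1+\nu_i)r^{\nu_i-1}$. This covers the Martin, logarithmic and Cornell potentials, and the Coulomb plus power potentials of [3] with index at most 1.

By a *power potential* we mean $V'=ar^{\nu-1}$ with $a>0$ and $|\nu|\le1$. By a *Cornell potential* we mean $V'=a/r^2+\kappa$ with $a,\kappa\ge0$, not both zero.

In the proofs we absorb $m$ into $V$, so that $m=1$. The rescaling $V\to t^2V(tr)$ preserves all these classes. It multiplies splittings by $t^2$ and $c$ by $t^3$.

For $V\in\mathcal C$ we have $V=O(1/r)$ at the origin and $V=O(r)$ at infinity, and the force is at least a constant times $r^{-2}$ at large $r$. Each partial wave therefore has infinitely many bound states. Their reduced wave functions behave as $r^{\ell+1}$ at the origin and decay exponentially, as do their derivatives.

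### 2.2 The ground-state profile

Let $u=rR>0$ be the normalized ground state. Put $U=V-E_{1S}$, $s=u'/u$ and $\sigma=-s'=s^2-U$. Since $(u'^2-Uu^2)'=-V'u^2$,
$$u^2\sigma=\int_r^\infty V'u^2\,dr>0. \tag{1}$$
Thus $s$ is strictly decreasing.

We use the enclosed probability $y=\int_0^ru^2dr$ as a coordinate, and call $\rho(y)=u^2$ the *profile*. This device is familiar from isoperimetry, and monotonicity of a ratio of profiles is van Zwet's convex order [15]. Primes will denote $r$-derivatives and a subscript $y$ will denote a $y$-derivative. We have
$$r(y)=\int_0^y\frac{dy}{\rho},\qquad \rho_y=2s,\qquad \rho\rho_{yy}=-2\sigma,\qquad \rho\sim(9c)^{1/3}y^{2/3}\quad(y\to0). \tag{2}$$
The profile is concave and vanishes at $0$ and $1$. Hence $\theta=(1-y)/\rho$ is decreasing. By (1), $\sigma\le V'\theta$, so $\sigma$ is bounded at large $r$. Rescaling the potential multiplies $\rho$ by $t$.

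Writing a reduced wave function as $u\varphi$ shows that the $\Delta_{n\ell}$ are the min–max values of
$$\int_0^1\Big[\rho^2\varphi_y^2+\frac{\ell(\ell+1)}{r(y)^2}\varphi^2\Big]dy\Big/\int_0^1\varphi^2dy \tag{3}$$
over Lipschitz functions $\varphi$ of compact support in $(0,1)$. A pointwise larger profile has a smaller $r(y)$, so it gives larger splittings.

### 2.3 Comparison of two potentials

Let $V_1,V_2\in\mathcal C$. The ranges of $U_1$ and $U_2$ intersect in an open interval $I$ containing $0$. For $e\in I$, define the radius $x_j(e)$ by $U_j(x_j)=e$, and let $f_j(e)=V_j'(x_j(e))$. Then
$$\frac{dx_j}{de}=\frac1{f_j},\qquad \frac{df_j}{de}=\frac{V_j''(x_j)}{f_j}=-\frac{1-\nu_j(x_j)}{x_j}. \tag{4}$$
We say that a function *shows* a sequence of signs, such as $(+,-,+)$, if it takes these strict signs at increasing arguments.

**Lemma 1.** *Every alternating sequence of signs shown by $\rho_1-\rho_2$ is shown by $f_1-f_2$. The points can be chosen so that, at each point $e$ with sign $+$,*
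$$V_1'(r)>V_2'(r)\quad\text{for some } r\le x_1(e). \tag{5}$$

*Proof.* The difference $\rho_1-\rho_2$ vanishes at both ends of $[0,1]$. We may therefore move the given points to positive local maxima and negative local minima, in the same order.

At a positive maximum, (2) gives $s_1=s_2$ and $\sigma_1/\rho_1\ge\sigma_2/\rho_2$, so $\sigma_1>\sigma_2$. The values $e_j=U_j(r_j(y))=s_j^2-\sigma_j$ thus satisfy $e_1<e_2$. Let $e_*$ be the median of $e_1$, $e_2$ and $0$. It lies in $I$ and is a nondecreasing function of $y$. Set
$$Y(e)=s_1(x_1(e))-s_2(x_2(e)).$$
Both terms decrease strictly with $e$, and $e_1\le e_*\le e_2$. Hence $Y(e_*)<0$. Likewise, a negative minimum gives $Y(e_*)>0$.

Suppose $Y(e_*)<0$. We claim that $f_1>f_2$ at some $e\ge e_*$ before $Y$ next vanishes. From $\sigma_j=s_j^2-e$ we get
$$\frac{dY}{de}=-\frac{s_1+s_2}{f_1}\,Y+\frac{\sigma_2}{f_1f_2}\,(f_1-f_2).$$
If the claim fails, this linear equation keeps $Y$ negative, and $f_1\le f_2$ on the whole of $[e_*,\sup I)$. By (4), $U_1(x_1(e_*)+x)\le U_2(x_2(e_*)+x)$ for all $x\ge0$. The Wronskian $u_1'u_2-u_1u_2'$ of the correspondingly translated functions then starts negative and is nonincreasing. This is impossible, because it tends to zero.

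Exchanging the indices treats the case $Y(e_*)>0$. The points obtained lie in successive intervals of constant sign of $Y$, which proves the first statement.

At a point with sign $+$ we have $f_1>f_2$ and $Y<0$. Suppose that (5) fails there. Then $V_2'(x_1)\ge f_1>V_2'(x_2)$, so $x_1<x_2$ by concavity. Hence $U_1-U_2$ is positive at $x_1$. It is nonincreasing on $(0,x_1]$, so it is positive throughout that interval. Integrating $(u_1'u_2-u_1u_2')'=(U_1-U_2)u_1u_2$ from the origin gives $s_1(x_1)>s_2(x_1)>s_2(x_2)$. This contradicts $Y<0$. ∎

**Lemma 2.**

*(a) If $\nu_1(r)\ge\nu_2(\tilde r)$ for all $r,\tilde r$, then $\rho_1-\rho_2$ does not show $(+,-)$.*

*(b) In each of the following cases, $\rho_1-\rho_2$ does not show $(+,-,+)$:*

* *(I) $V_1\in\mathcal P$ and $V_2$ is a Cornell potential;*
* *(II) $V_1$ is a power potential and $V_2\in\mathcal P$.*

*Proof.* (a) Otherwise $f_1-f_2$ shows $(+,-)$ at points $e_a<e_b$, with (5) at $e_a$. The ratio $V_1'/V_2'$ is nondecreasing, so it exceeds 1 for all $r\ge x_1(e_a)$. At the first zero of $f_1-f_2$ after $e_a$ we have $V_2'(x_2)=V_1'(x_1)>V_2'(x_1)$, so $x_2<x_1$. The derivative of $f_1-f_2$ there is
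$$\frac{1-\nu_2(x_2)}{x_2}-\frac{1-\nu_1(x_1)}{x_1}.$$
It must be non-positive, which forces $\nu_2(x_2)=1$. Then $V_1$ is linear and $f_1-f_2$ is nondecreasing, a contradiction.

(b) For $\zeta\ge0$ and $r>\zeta$, define
$$\Phi_\zeta(r)=r^2\big[V_1'(r)-V_2'(r-\zeta)\big]\quad\text{in case I},\qquad 
\Phi_\zeta(r)=\ln\frac{V_1'(r)}{V_2'(r-\zeta)}\quad\text{in case II}.$$

In case I, $\Phi_\zeta$ is concave in $r^2$. The derivative of $r^2V_1'$ with respect to $r^2$ is the nonincreasing function $\omega=(rV_1)''/2$, while $r^2/(r-\zeta)^2=\sum_{k\ge0}(k+1)\zeta^kr^{-k}$ is convex in $r^2$.

In case II, $\Phi_\zeta$ is concave in $\ln(r-\zeta)$. Its slope in that variable is $-(1-\nu_1)(1-\zeta/r)+1-\nu_2(r-\zeta)$, which is nonincreasing.

Suppose that $f_1-f_2$ shows $(+,-,+)$ at $e_a<e_b<e_d$, with (5) at $e_a$. Let $e_c$ be its first zero after $e_a$. Put $r_c=x_1(e_c)$ and $\zeta=x_1(e_c)-x_2(e_c)$.

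*The case $\zeta\ge0$.* Here $\Phi_\zeta(r_c)=0$, and $\Phi_\zeta'(r_c)\le0$ by (4). Concavity gives $V_1'(r)\le V_2'(r-\zeta)$ for $r\ge r_c$. Integration gives $U_1(r)\le U_2(r-\zeta)$, so $x_2(e)\le x_1(e)-\zeta$ for $e\ge e_c$. For these $e$,
$$f_1\le V_2'(x_1-\zeta)\le V_2'(x_2)=f_2 .$$
This contradicts the sign at $e_d$.

*The case $\zeta<0$.* Here $V_1'(r_c)=V_2'(r_c-\zeta)\le V_2'(r_c)$, so $\Phi_0(r_c)\le0$. By (5), $\Phi_0$ is positive at a smaller radius. Concavity gives $\Phi_0<0$ and $\Phi_0'<0$ for $r>r_c$. The second inequality means $\omega(r)<\kappa$ in case I and $\nu_1<\nu_2(r)$ in case II.

Consider the first zero of $f_1-f_2$ after $e_b$, and let $f$ be the common force there. We have $V_2'(x_2)=V_1'(x_1)<V_2'(x_1)$, so $x_2>x_1$. In case I, where $f\ge\kappa$,
$$V_1''(x_1)=-\frac{2(f-\omega(x_1))}{x_1}<-\frac{2(f-\kappa)}{x_2}=V_2''(x_2).$$
In case II,
$$V_1''(x_1)=-\frac{(1-\nu_1)f}{x_1}<-\frac{(1-\nu_2(x_2))f}{x_2}=V_2''(x_2).$$
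By (4), $f_1-f_2$ has a negative derivative at this zero. That is impossible, since it reaches the zero from below. ∎

### 2.4 The 1P and 2S states

Let $g=u_{1P}/u>0$ and $z=u_{2S}/u$, with $z(0)<0$. Both are normalized in $L^2(dy)$, and $z(0)^2=q$. The function $z$ has one zero and mean zero, so $h(y)=\int_y^1z\,dy$ is positive on $(0,1)$ and vanishes at both ends. The radial equations become
$$\rho^2z_y=\Delta_Sh,\qquad h_{yy}=-\frac{\Delta_Sh}{\rho^2},\qquad -(\rho^2g_y)_y+\frac{2g}{r^2}=\Delta_Pg. \tag{6}$$
In particular, $z$ is increasing. So is $g$, because $\rho^2g_y$ vanishes at both ends and first rises, then falls.

The next lemma uses Riccati equations and a Darboux partner, in the spirit of the level-ordering theorems of [16].

**Lemma 3.** *For $V\in\mathcal P$, the function $z'/g$ is nondecreasing and $p=g'/g$ is nonincreasing.*

*Proof.* We use the following observation three times. Let $w>0$ decay exponentially, and let $(wX')'$ have the sign of a function $B$. Suppose that $X'>0$ on a maximal interval. If $wX'$ tends to zero at its left end, then $B>0$ somewhere in the interval. If $B$ then stays positive as long as $X$ increases, $wX'$ increases for ever and $X$ grows exponentially.

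Put
$$A=r^2V',\qquad b=R'/R,\qquad T=-b'=\sigma-r^{-2},\qquad N=r^2T>-1.$$
The equation $(r^2R')'=r^2UR$ gives $b(0^+)=-A(0^+)/2\le0$. The Riccati equation $b'+b^2+2b/r=U$ then gives $N(0^+)=0$, and its derivative is $N'=-A-2b(1+N)$. One more differentiation yields the equivalent equations
$$(R^2N')'=\frac{R^2}{r^2}\big[2N(1+N)-r^2A'\big], \tag{7}$$
$$(r^4R^2T')'=r^3R^2\big[2rT^2-4bT-(rV)''\big]. \tag{8}$$

*Step 1: $N$ is nondecreasing.* Apply the observation to $X=-N$, with $B=r^2A'-2N(1+N)$. The function $r^2A'=rA(1+\nu)$ is non-negative and nondecreasing. Thus $B>0$ whenever $-1<N<0$, and $B$ is nondecreasing while $N$ decreases through non-negative values. If the interval starts at $r=0$, then $N<0$ on it and $B>0$ directly. In every case a decrease of $N$ would force $N\to-\infty$, contrary to $N>-1$. It follows that $T\ge0$, and that $-b$ is non-negative and nondecreasing.

*Step 2: $T$ is nonincreasing.* Apply the observation to (8). At the origin, $r^4T'=r^2N'-2rN\to0$. The bracket is nondecreasing while $T$ increases. Exponential growth of $T$ is excluded by $T\le\sigma$.

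*Step 3: $p$ is nonincreasing.* Differentiating $p'=-p^2-2sp+2/r^2-\Delta_P$ gives
$$(u_{1P}^2\,p')'=\frac{2u_{1P}^2}{r^3}\big[r(1+N)p-2\big].$$
At the origin, $u_{1P}^2p'=O(r^2)$. By Step 1, the bracket increases while the positive function $p$ increases. Exponential growth is excluded, because $p<|s|=\sqrt{U+\sigma}=O(\sqrt r)$ at large $r$.

*Step 4: $z'/g$ is nondecreasing.* The positive function $v=uz'$ satisfies the partner equation $-v''+(U+2\sigma)v=\Delta_Sv$. Hence
$$(v'u_{1P}-vu_{1P}')'=(2T-\Delta_S+\Delta_P)\,v\,u_{1P}.$$
This Wronskian vanishes at $0$ and at infinity. By Step 2 its derivative can change sign only from positive to negative, so the Wronskian is non-negative. Thus $v/u_{1P}=z'/g$ is nondecreasing. ∎

**Lemma 4.** *Let $V_1,V_2\in\mathcal C$ have the same $\Delta_S$. Suppose that $\rho_1-\rho_2$ is not identically zero and does not show $(-,+)$. Then $q_1<q_2$. If $V_1,V_2\in\mathcal P$, then also $\Delta_P^{(1)}>\Delta_P^{(2)}$.*

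*Proof.* All boundary terms below vanish. At $y=0$ this follows from the behaviour at the origin. At $y=1$, each term is a tail integral of an $L^2$ function, which is $O(\sqrt{1-y})$, times an increasing $L^2$ function, which is $o(1/\sqrt{1-y})$.

Put $D=(\rho_2^{-2}-\rho_1^{-2})h_1h_2$. It is integrable, since $\Delta_S\int h_1h_2\rho_j^{-2}dy=\int z_1z_2\,dy$ for $j=1,2$. By (6),
$$(h_{1y}h_2-h_1h_{2y})_y=\Delta_SD,\qquad \int_0^1D\,dy=0 .$$
There is therefore a $y_0\in(0,1)$ with $D\ge0$ before it and $D\le0$ after it. For any nonincreasing $W$ with $DW$ integrable,
$$\int DW\,dy=\int D\,[W-W(y_0)]\,dy\ge0, \tag{9}$$
and the inequality is strict if $W$ is strictly decreasing.

The Wronskian $h_{1y}h_2-h_1h_{2y}$ is non-negative and not identically zero. Hence $h_1/h_2$ is nondecreasing and not constant, with initial value $\gamma=\sqrt{q_1/q_2}$. The Cauchy–Schwarz inequality gives
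$$1\ge\int z_1z_2\,dy=\int h_1z_{2y}\,dy>\gamma\int h_2z_{2y}\,dy=\gamma .$$
This proves $q_1<q_2$.

For the 1P level, (6) gives
$$\big(\Delta_P^{(1)}-\Delta_P^{(2)}\big)\int g_1g_2\,dy=\int(\rho_1^2-\rho_2^2)g_{1y}g_{2y}\,dy+2\int(r_1^{-2}-r_2^{-2})g_1g_2\,dy. \tag{10}$$
Since $z_j'=\Delta_Sh_j/\rho_j$, the first integral on the right equals $\int DW_1dy$, where
$$W_1=\Delta_S^2\,\frac{g_1'}{z_1'}\,\frac{g_2'}{z_2'} .$$
Each factor $g_j'/z_j'=p_j\,g_j/z_j'$ is positive and nonincreasing by Lemma 3. By (9), this integral is non-negative.

In the second integral write
$$r_1^{-2}-r_2^{-2}=k(y)\int_0^y(\rho_2^{-1}-\rho_1^{-1})\,dy,\qquad k=\frac{r_1+r_2}{r_1^2r_2^2}.$$
The function $k$ is strictly decreasing. We may exchange the order of integration, because $\int g_1g_2(r_1^{-1}+r_2^{-1})^2dy$ is finite. The integral becomes $\int DW_2dy$, with
$$W_2=\frac{J}{(\rho_1^{-1}+\rho_2^{-1})h_1h_2},\qquad J(y)=\int_y^1g_1g_2k\,dy .$$
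Divide the numerator and denominator of $W_2$ by $(1-y)g_1g_2$. The denominator becomes
$$\Delta_S^{-2}\,\frac{z_1'}{g_1}\,\frac{z_2'}{g_2}\Big(\frac1{\theta_1}+\frac1{\theta_2}\Big),$$
which is nondecreasing. In the variable $\tau=-\ln(1-y)$, the numerator becomes
$$\int_0^\infty e^{-x}\,\frac{(g_1g_2)(\tau+x)}{(g_1g_2)(\tau)}\,k(\tau+x)\,dx .$$
This is strictly decreasing, because $d\ln g_j/d\tau=p_j\theta_j$ is nonincreasing and $k$ is strictly decreasing. So $W_2$ is strictly decreasing, and (9) makes the right side of (10) positive. ∎

## 3 Decay rates of $c\bar c$ and $b\bar b$ mesons in NRQCD

With the first QCD and relativistic corrections, the factorization formulas are [1]
$$\Gamma(^3S_1\to l^+l^-)=\frac{\alpha^2e_Q^2}{m^2}|R(0)|^2\Big[1-\frac{16\alpha_s}{3\pi}-\frac43\langle v^2\rangle\Big], \tag{11}$$
$$\Gamma(^1S_0\to\gamma\gamma)=\frac{3\alpha^2e_Q^4}{m^2}|R(0)|^2\Big[1-\frac{(20-\pi^2)\alpha_s}{3\pi}-\frac43\langle v^2\rangle\Big]. \tag{12}$$
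At this order the Gremm–Kapustin relation gives $\langle v^2\rangle=(M-2m)/m$, where $M$ is the meson mass [17]. We take $R$ from the spin-independent potential. For given $m$, $M$ and $\alpha_s$, each rate is then a fixed multiple of $|R(0)|^2$, so bounds on $c$ are bounds on the rates.

### 3.1 Bounds from one splitting

**Theorem 1.** *Let $-1\le\nu_-\le\nu(r)\le\nu_+\le1$. Then $q$, and $c/(m\Delta_{n\ell})^{3/2}$ for every excited level, lie between their values for the power potentials with exponents $\nu_-$ and $\nu_+$. In particular, for every $V\in\mathcal C$,*
$$\Big(\frac{m\Delta_{n\ell}}{\epsilon_{n\ell}-\epsilon_{1S}}\Big)^{3/2}\le|R_{1S}(0)|^2\le4\Big(\frac{m\Delta_{n\ell}}{1-(n+\ell)^{-2}}\Big)^{3/2},\qquad \frac18\le q\le1, \tag{13}$$
*where $\epsilon_{n\ell}$ are the eigenvalues of $-\nabla^2+r$.*

*Proof.* Take a pair as in Lemma 2(a). That lemma applies to every rescaling of $V_2$, so $\rho_1/\rho_2$ is nondecreasing.

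First rescale so that $c_1=c_2$. By (2) the ratio starts at 1, so $\rho_1\ge\rho_2$. Then (3) gives $\Delta^{(1)}_{n\ell}\ge\Delta^{(2)}_{n\ell}$. Next rescale so that the two values of $\Delta_S$ agree. Lemma 4, with the indices exchanged, gives $q_2\le q_1$.

Apply these conclusions with $V$ as one member of the pair and a power potential as the other. For (13), use $c=q=1$ for $V=r$. For $V=-1/r$, use $c=\tfrac12$, $q=\tfrac18$ and $E_{n\ell}=-1/[4(n+\ell)^2]$. ∎

The linear and Coulomb potentials attain the bounds (13). The special case $q\le1$ is Martin's theorem [10].

### 3.2 Bounds from three masses

**Theorem 2.** *Let $V\in\mathcal P$, and fix the quark mass.*

*(a) There are a power potential $V_{\rm pow}$ and a Cornell potential $V_{\rm Cor}$ with the same $\Delta_S$ and $\Delta_P$ as $V$. Each is unique up to an additive constant, and*
$$c(V_{\rm pow})\le c(V)\le c(V_{\rm Cor}). \tag{14}$$
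*Equality on either side holds only if $V$ equals that potential up to a constant.*

*(b) The same statements hold when $\Delta_S$ and $q$ are matched instead of $\Delta_S$ and $\Delta_P$.*

*Proof.* Rescale the Coulomb and linear potentials to have the same $\Delta_S$ as $V$. Lemmas 2(a) and 4 show that $\Delta_P$ and $q$ of $V$ lie between the values for these two potentials.

Each of the families $(r^\nu-1)/\nu$, $-1\le\nu\le1$, and $-(1-t)/r+tr$, $0\le t\le1$, joins the Coulomb potential to the linear one. Along them the potentials vary locally uniformly, are bounded by a constant times $r+1/r$, and have eigenfunctions with locally uniform exponential decay. The levels and the values $|R_{nS}(0)|^2=\langle V'\rangle_{nS}$ therefore vary continuously. The intermediate value theorem matches $\Delta_S/\Delta_P$ or $q$, and a rescaling then matches $\Delta_S$.

Let $(V_1,V_2)$ be either $(V,V_{\rm Cor})$ or $(V_{\rm pow},V)$. Suppose that $c_1\ge c_2$ and $\rho_1\not\equiv\rho_2$. By (2), the ratio $\rho_1/\rho_2$ has a limit of at least 1 at $y=0$.

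Assume that $\rho_1-\rho_2$ shows $(-,+)$, and let $y_1$ be the point with sign $-$. Choose $t$ with $\rho_1(y_1)/\rho_2(y_1)<t<1$. Then $\rho_1-t\rho_2$ shows $(+,-,+)$. But $t\rho_2$ is the profile of a rescaling of $V_2$, so this contradicts Lemma 2(b).

Hence $\rho_1-\rho_2$ does not show $(-,+)$. Lemma 4 now gives both $\Delta_P^{(1)}>\Delta_P^{(2)}$ and $q_1<q_2$, which contradicts the matching in (a) and in (b).

We conclude that either $c_1<c_2$ or $\rho_1\equiv\rho_2$. In the second case $u_1=u_2$ by (2), so $U_1=U_2$. This proves (14) and the equality statement. Uniqueness follows by applying the result, in both orders, to two matching members of the same family. ∎

Both extremal potentials belong to $\mathcal P$, so (14) cannot be improved. Whenever the brackets in (11) and (12) are positive, the ground-state rates obey
$$\Gamma(V_{\rm pow})\le\Gamma(V)\le\Gamma(V_{\rm Cor}).$$
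In case (b) the 2S rates obey the same inequalities, because $|R_{2S}(0)|^2=qc$.

In case (a) the shape parameter $\Delta_S/\Delta_P$ runs from 1 (Coulomb) to about 1.710 (linear). The two bounds coincide only at these endpoints.

### 3.3 Size of the allowed intervals

Table 1 lists bounds on $K=|R_{1S}(0)|^2/(m\Delta_S)^{3/2}$. Its first row follows from (13), with $\epsilon_{2S}-\epsilon_{1S}=1.7498$. The other rows illustrate Theorem 2 using published numerical values, and no proof depends on them.

**Table 1.** Bounds on $K$. The Cornell potential is scaled to $-\lambda/r+r$.

| Input besides $m$ and $\Delta_S$ | Lower bound | Upper bound |
|---|---|---|
| none | 0.432 (linear) | $32/\sqrt{27}=6.158$ (Coulomb) |
| $q=0.51$ | 0.96 (logarithmic) | 1.9 (Cornell, $\lambda\approx2.03$) |
| $\Delta_S/\Delta_P=1.346$ | 0.96 (logarithmic) | about 1.45 (Cornell, $\lambda\approx1.56$) |

For $V=\ln r$, Ref. [5] gives $c=0.690$ and $q=0.510$ after rescaling, and Ref. [18] gives $\Delta_S=0.8031$ and $\Delta_P=0.5968$. The Cornell S-wave values are interpolated from Table I of [7].

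That table has no P wave, so the last entry is only an estimate. It uses the trial function $r\exp[-(\mu r)^{3/2}/2]$, which gives
$$E_{1P}\approx\min_\mu\,(1.2148\mu^2-0.5416\lambda\mu+2.1597/\mu).$$

The third row is close to charmonium, whose spin-averaged masses give $\Delta_S/\Delta_P\approx1.33$. There the second splitting reduces the allowed spread from a factor of 14 to about 1.5.

The second row corresponds to bottomonium. The measured $\Upsilon(1S)$ and $\Upsilon(2S)$ widths quoted in [3] give $q\approx0.51$ through the Van Royen–Weisskopf formula. With $m_b=4.66$ GeV, as in [3], and $\Delta_S=0.563$ GeV, every potential in $\mathcal P$ that reproduces these inputs has approximately
$$4.1\ {\rm GeV}^3\le|R_{1S}(0)|^2\le8.1\ {\rm GeV}^3 .$$

## 4 Summary and conclusion

We have replaced the model-by-model comparison of [3] with optimal bounds for a class of potentials. The quark mass and the three lowest levels do not determine the annihilation rates, except at the Coulomb and linear endpoints. They do confine the rates to an interval whose ends are attained by the power-law and Cornell potentials. Two one-parameter families therefore give the extreme predictions of all of $\mathcal P$. This agrees with the pattern in [3–5], where the Cornell potential gives the largest values and the Martin and logarithmic potentials give some of the smallest, although those fits use different quark masses.

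The theorems concern local, spin-independent, nonrelativistic potentials. The two monotonicity conditions defining $\mathcal P$ are model assumptions and have not been derived from QCD. Convex confinement, including the oscillator models of [3], is not covered. Nor are coupled channels, relativistic corrections to the potential, or the widths of states above 2S. Within these limits, a rate outside the interval cannot be obtained by any change of the potential inside $\mathcal P$.
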